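\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Long-time asymptotics toward rarefaction waves for the\\ one-dimensional defocusing nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study step-like solutions of the one-dimensional defocusing Schr\"odinger equation with a general convex nonlinearity, such as the cubic--quintic one. We assume that the Riemann problem for the associated Euler system has no shock. The step may have any strength, and vacuum is allowed. For every $H^1$ perturbation of the step, with no smallness or localization, we prove that the density and the momentum converge to the Euler rarefaction wave. Inside the rarefaction fans the density converges uniformly, outside a set of times of finite logarithmic measure. For small perturbations, no time has to be excluded in the interior of the non-vacuum fans. The proof combines a relative energy estimate with a monotonicity formula for a localized momentum, and does not use integrability.
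\end{abstract}

\section{Introduction}
We consider the defocusing nonlinear Schr\"odinger equation (NLS) on the line
\begin{equation}\label{eq:NLS}
i\partial_tu+\partial_x^2u=f(|u|^2)u,
\end{equation}
where
\begin{equation}\label{eq:f}
f\in C^\infty([0,\infty)),\qquad f(0)=0,\qquad f'(0)>0,\qquad f''\geq0 .
\end{equation}
This includes every polynomial $f(\rho)=\sum_{n=1}^d\lambda_n\rho^n$ with $\lambda_1>0$ and $\lambda_n\geq0$. The data are prescribed at a time $t_0\geq1$ and connect two different plane waves, one or both of which may be zero.

\begin{nota}
We fix two distinct end states $(\rho_\pm,k_\pm)\in[0,\infty)\times\R$. We denote by $X$ the set of $u_0\in H^1_{loc}(\R)$ such that $u_0-a_\pm e^{ik_\pm x}\in H^1(\R_\pm)$ for some $a_\pm\in\mathbb C$ with $|a_\pm|^2=\rho_\pm$. The density and the momentum of $u$ are $\rho=|u|^2$ and $J=\im(\overline u\,\partial_xu)$.
\end{nota}

If dispersion is neglected, the density and the local wave number of $u$ solve the Euler system
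\begin{equation}\label{eq:Euler}
\partial_tR+2\partial_x(Rk)=0,\qquad \partial_tk+\partial_x\big(k^2+f(R)\big)=0 .
\end{equation}
Its characteristic speeds are $2k\pm c(R)$ and its Riemann invariants are $k\pm\ell(R)$, with
\[
c(R)=\sqrt{2Rf'(R)},\qquad \ell(R)=\int_0^{\sqrt R}\sqrt{2f'(a^2)}\,da .
\]
We write $\ell_\pm=\ell(\rho_\pm)$. The Riemann problem for \eqref{eq:Euler} is solved without shocks when
\begin{equation}\label{eq:R}
k_+-k_-\geq|\ell_+-\ell_-| .
\end{equation}
If $\rho_+=0$, then $X$ does not depend on $k_+$, and \eqref{eq:R} can always be arranged. This is the dam-break problem.

\begin{defi}\label{def:wave}
Assume \eqref{eq:R}, and define $\rho_m\leq\min(\rho_-,\rho_+)$ by $2\ell(\rho_m)=\max(0,\ell_-+\ell_+-k_++k_-)$. The rarefaction wave is the continuous function $\xi\mapsto(\rho^\star,k^\star)(\xi)$ which consists of the following pieces and is constant on each remaining interval.
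\begin{itemize}
\item The left fan: $k^\star=k_-+\ell_--\ell(\rho^\star)$ and $\xi=2k^\star-c(\rho^\star)$, where $\rho^\star$ decreases from $\rho_-$ to $\rho_m$.
\item The vacuum fan: $\rho^\star=0$ and $k^\star=\xi/2$, for $2(k_-+\ell_-)\leq\xi\leq2(k_+-\ell_+)$.
\item The right fan: $k^\star=k_+-\ell_++\ell(\rho^\star)$ and $\xi=2k^\star+c(\rho^\star)$, where $\rho^\star$ increases from $\rho_m$ to $\rho_+$.
\end{itemize}
We discard the fans that are empty or reduced to a point. The others are closed intervals $I_j=[\xi_j^-,\xi_j^+]$, $1\leq j\leq N\leq3$, numbered from left to right. We set $\Gamma=\bigcup_jI_j$.
\end{defi}

\begin{nota}
Let $F(\rho)=\int_0^\rho f$. For a function $G$, we write $G(\rho|R)=G(\rho)-G(R)-G'(R)(\rho-R)$. The relative energy density is
\[
e(u|R,k)=|\partial_xu-iku|^2+F(|u|^2\,|\,R).
\]
We let $\E(t)$ be the integral of $e\big(u|\rho^\star(x/t),k^\star(x/t)\big)$ over $x\in\R$, and $\E_\Gamma(t)$ its integral over $\{x/t\in\Gamma\}$.
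\end{nota}

Our first result holds for all data in $X$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:f} and \eqref{eq:R}. For every $t_0\geq1$ and $u_0\in X$, equation \eqref{eq:NLS} has a global solution with $u(t_0)=u_0$, unique in the class of Theorem \ref{th:local}. For $t_0\leq s\leq t$, it satisfies
\begin{equation}\label{eq:main}
\E(t)+c_0\int_s^t\E_\Gamma(\tau)\frac{d\tau}{\tau}\leq\E(s)+Cs^{-1/3}\big(1+\E(s)\big),
\end{equation}
where $c_0,C>0$ depend only on $f$ and the end states. Moreover:
\begin{enumerate}
\item $\E(t)$ has a finite limit as $t\to\infty$, $u$ is bounded, and
\[
\|\rho(t,t\xi)-\rho^\star(\xi)\|_{L^2_\xi(\R)}+\|J(t,t\xi)-\rho^\star k^\star(\xi)\|_{L^2_\xi(\R)}=O(t^{-1/2}).
\]
\item There is a set $\mathcal T$ with $\int_{\mathcal T}dt/t<\infty$ such that, as $t\to\infty$ outside $\mathcal T$,
\[
\E_\Gamma(t)\to0\qquad\text{and}\qquad\sup_{x/t\in\Gamma}\big||u(t,x)|^2-\rho^\star(x/t)\big|\to0 .
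\]
\end{enumerate}
\end{theorem}

The second result removes the exceptional times, unless the density keeps dropping below half of its expected value.

\begin{theorem}\label{th:unif}
In the setting of Theorem \ref{th:main}, let $K$ be a compact interval in the interior of the left or the right fan. Assume that
\begin{equation}\label{eq:half}
|u(t,x)|^2\geq\tfrac12\rho^\star(x/t)\qquad\text{for all large $t$ and all $x/t\in K$.}
\end{equation}
Then, for every compact subset $K_0$ of the interior of $K$,
\[
\lim_{t\to\infty}\ \sup_{x/t\in K_0}\big||u(t,x)|^2-\rho^\star(x/t)\big|=0 .
\]
There is $\varepsilon>0$, depending on $f$, the end states and $K$, such that \eqref{eq:half} holds whenever $\E(t_0)+t_0^{-1/3}\leq\varepsilon$. If $\rho_m>0$, then $\varepsilon$ can be chosen independently of $K$.
\end{theorem}

The smallness condition does not restrict the strength of the step. Indeed, the datum with modulus $\sqrt{\rho^\star(x/t_0)}$ and phase $\int_0^xk^\star(y/t_0)\,dy$ belongs to $X$ and has $\E(t_0)=O(1/t_0)$.

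The resolution of a step by a dispersive equation is the basic problem of dispersive hydrodynamics. For the cubic NLS, its outcome was predicted by modulation theory in \cite{GK,EGGK}. These predictions were extended to non-integrable equations, see \cite{Hoefer} and the review \cite{EH}. There, the description of the expansive case by the Euler rarefaction wave is obtained formally and tested numerically. Rigorous long-time results rely on the inverse scattering transform. Jenkins \cite{Jenkins} treats the cubic equation with a pure step. Fromm, Lenells and Quirchmayr \cite{FLQ} treat the cubic dam-break problem for smooth data that approach the step with eight moments in $L^1$. For the Korteweg--de Vries equation, see \cite{AELT}. These works give pointwise expansions, which are finer than our conclusions, but their method does not apply once a quintic term is added.

A second line of work compares solutions through a relative entropy, following Dafermos \cite{Dafermos} and DiPerna \cite{DiPerna}. It gives the stability of rarefaction waves for the Euler equations \cite{CFL} and for viscous gases \cite{MN}. For NLS and the Euler--Korteweg system, this is the modulated energy method \cite{LZ,GLT,BGL}, which is used to compare with a smooth flow on a bounded time interval. To our knowledge, Theorem \ref{th:main} is the first proof of long-time convergence to a rarefaction wave for a non-integrable Schr\"odinger equation. We also know of no earlier result for arbitrary $H^1$ perturbations in the cubic case.

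Our proof borrows three tools: the modulated energy of \cite{LZ}, the smoothing of the fans by Burgers solutions with algebraic tails from \cite{MN}, and the localized momentum in hydrodynamic variables used for dark solitons in \cite{BGS}, in the spirit of \cite{MM}.

We stress what is not proved. When \eqref{eq:R} fails, a dispersive shock is expected, and we say nothing about it. We do not determine the phase of $u$. We do not claim uniform convergence outside the fans, where dark solitons may persist. Finally, we do not know whether $\mathcal T$ can be removed for all large data.

\tableofcontents

\section{Notation and common results}
\begin{nota}
We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if $A\lesssim B\lesssim A$. The constants depend only on $f$ and the end states, except in Section \ref{sec:asym}. Subscripts $t$ and $x$ denote derivatives, and $\langle y\rangle=(1+y^2)^{1/2}$. The pressure is $P(\rho)=\rho f(\rho)-F(\rho)$.
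\end{nota}

Since $P''=f'+\rho f''\geq F''\geq f'(0)$, we have
\begin{equation}\label{eq:convex}
P(\rho|R)\geq F(\rho|R)\geq\tfrac12f'(0)(\rho-R)^2\qquad\text{for }\rho,R\geq0 .
\end{equation}
In particular, if $R$ stays bounded and $e=e(u|R,k)$, then
\begin{equation}\label{eq:pointwise}
|\rho-R|\lesssim e^{1/2},\qquad |u|\lesssim1+e^{1/2}.
\end{equation}
Smooth solutions of \eqref{eq:NLS} satisfy the conservation laws
\begin{equation}\label{eq:laws}
\rho_t+2J_x=0,\qquad J_t+S_x=0,\qquad\partial_t\big(|u_x|^2+F(\rho)\big)=2\partial_x\re(\overline{u_x}u_t),
\end{equation}
with $S=2|u_x|^2-\frac12\rho_{xx}+P(\rho)$. We will need to change the reference state in $e$.

\begin{lem}\label{lem:compare}
Let $(R,k)$ and $(R',k')$ lie in a fixed bounded subset of $[0,\infty)\times\R$. Set $\delta=|R-R'|+|k-k'|$ and $e=e(u|R,k)$. Then
\[
|e(u|R',k')-e|\lesssim\delta(e^{1/2}+e)+\delta^2 .
\]
\end{lem}
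\begin{proof}
With $Du=u_x-iku$, the difference equals
\[
-2(k'-k)\im(\overline uDu)+(k'-k)^2\rho+F(R|R')+\big(f(R)-f(R')\big)(\rho-R).
\]
We conclude by \eqref{eq:pointwise}.
\end{proof}

\section{Main ideas of the proof}
Suppose that $(R,k)$ is a smooth solution of \eqref{eq:Euler}, and let $Du=u_x-iku$. Then
\begin{equation}\label{eq:idea}
\frac{d}{dt}\int e(u|R,k)\,dx=-2\int k_x\big(2|Du|^2+P(\rho|R)\big)dx-\int k_{xx}\rho_x\,dx .
\end{equation}
In a fan, $k_x\sim1/t$. The expansion of the flow therefore damps the relative energy, although \eqref{eq:NLS} is Hamiltonian. The last term is due to dispersion. After absorbing part of it into the damping, we are left with $\int k_{xx}^2/k_x\,dx$.

This quantity is infinite for the exact rarefaction wave, because of its corners. If the corners are smoothed with exponential tails, it is of size $1/t$, which is not integrable. Slowly decaying tails improve it, but they make neighbouring fans interact, and in the presence of vacuum two fans touch each other. Tails of order $|y|^{-2}$ make both errors $O(t^{-4/3})$. This is shown in Section \ref{sec:prelim}. Sections \ref{sec:local} and \ref{sec:global} then give global existence and \eqref{eq:main}.

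The bound \eqref{eq:main} controls the energy in the fans only on average in $\ln t$. It does not exclude short bursts. To rule them out, we use the relative momentum $(\rho-R)(J/\rho-k)$. In the frame of the fluid, its flux is nonnegative, up to total derivatives, as long as $\rho\geq R/2$. Hence the amount of this momentum lying to the right of a fluid trajectory is almost increasing, and a burst on the trajectory raises it by a fixed amount. On the other hand, it is small at suitable times before and after the burst, by \eqref{eq:main}. This argument is carried out in Section \ref{sec:asym}.

\section{Preliminary computations}\label{sec:prelim}
In this section, we construct a smooth approximation of the rarefaction wave and estimate the errors that it produces.

\subsection{The smooth profile}
\begin{nota}
We write \eqref{eq:Euler} as $W_t+\mathcal F(W)_x=0$, with $W=(R,k)$ and $\mathcal F(W)=(2Rk,k^2+f(R))$. We set $W^\star=(\rho^\star,k^\star)$.
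\end{nota}

\begin{lem}\label{lem:wave}
On each $I_j$, the functions $\sqrt{\rho^\star}$ and $k^\star$ are smooth up to the endpoints, $(k^\star)'>0$, and
\begin{equation}\label{eq:ode}
\big(D\mathcal F(W^\star)-\xi\big)(W^\star)'=0 .
\end{equation}
In particular, $\sqrt{\rho^\star}$ and $k^\star$ are Lipschitz on $\R$.
\end{lem}
\begin{proof}
This is clear on the vacuum fan. By \eqref{eq:f}, $\ell$ and $c$ are smooth functions of $A=\sqrt R\in[0,\infty)$, with positive derivatives $\ell_A$ and $c_A$. On the left fan, $\xi=2(k_-+\ell_-)-2\ell-c$. Hence $A$ is a smooth function of $\xi$, and $(k^\star)'=\ell_A/(2\ell_A+c_A)>0$. Equation \eqref{eq:ode} reads
\[
c\,(\rho^\star)'+2\rho^\star(k^\star)'=0,\qquad c\,(k^\star)'+f'(\rho^\star)(\rho^\star)'=0 .
\]
It follows from $2R\ell'(R)=c(R)$ and $c^2=2Rf'(R)$. The right fan is symmetric.
\end{proof}

\begin{defi}\label{def:profile}
For each $j$, let $\zeta_j$ be the global smooth solution of $\zeta_t+\zeta\zeta_x=0$, $t\geq0$, with the increasing datum
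\[
\zeta_j(0,y)=\frac{\xi_j^++\xi_j^-}{2}+\frac{\xi_j^+-\xi_j^-}{2}\,\frac{y}{\langle y\rangle}.
\]
It takes its values in $I_j$. We define the smooth profile $W=(R,k)$ and its residual by
\begin{equation}\label{eq:profile}
W=(\rho_-,k_-)+\sum_{j=1}^N\big(W^\star(\zeta_j)-W^\star(\xi_j^-)\big),\qquad(r_1,r_2)=W_t+\mathcal F(W)_x .
\end{equation}
\end{defi}

\begin{rem}\label{rem:profile}
We have $R=\rho_m+\sum_j(\rho^\star(\zeta_j)-\rho_m)\geq0$. Let $\overline\zeta_j(t,x)$ be the point of $I_j$ closest to $x/t$. If each $\zeta_j$ is replaced by $\overline\zeta_j$ in \eqref{eq:profile}, we obtain exactly $W^\star(x/t)$.
\end{rem}

\subsection{Basic error estimates}
\begin{prop}\label{prop:errors}
Let $t\geq1$. Then $k_x>0$ everywhere, $k_x\in L^1_x\cap L^\infty_x$, and $k_x\gtrsim1/t$ when $x/t\in\Gamma$. Moreover,
\begin{equation}\label{eq:err1}
\Big\|\frac{k_{xx}^2}{k_x}+|r_1|+|r_2|\Big\|_{L^1_x\cap L^\infty_x}\lesssim t^{-4/3},
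\end{equation}
and $\delta=|W-W^\star(x/t)|$ satisfies
\begin{equation}\label{eq:err2}
\|\delta\|_{L^\infty_x}+\|\delta\|_{L^2_x}^2\lesssim t^{-2/3}.
\end{equation}
\end{prop}
The proof rests on two lemmas. In the first one, we omit the index $j$.

\begin{lem}\label{lem:burgers}
For $t\geq1$, the following hold.
\begin{enumerate}
\item $0<\zeta_x\leq1/t$, and $\zeta_x\gtrsim1/t$ when $x/t\in I$.
\item $\|\zeta_{xx}^2/\zeta_x\|_{L^1_x\cap L^\infty_x}\lesssim t^{-4/3}$.
\item $\|\zeta-\overline\zeta\|_{L^\infty_x}+\|\zeta-\overline\zeta\|^2_{L^2_x}\lesssim t^{-2/3}$.
\item If $x=\xi^\pm t\pm r$ with $r\geq0$, then $|\zeta-\xi^\pm|\lesssim(t^{1/3}+r)^{-2}$ and $\zeta_x\lesssim(t^{1/3}+r)^{-3}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $y=x-t\zeta(t,x)$, so that $\zeta(t,x)=\zeta(0,y)$, and let $p(y)=\partial_y\zeta(0,y)$. Then
\[
p\sim\langle y\rangle^{-3},\quad|p'|\lesssim\langle y\rangle^{-4},\quad dx=(1+tp)\,dy,\quad\zeta_x=\frac{p}{1+tp},\quad\zeta_{xx}=\frac{p'}{(1+tp)^3}.
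\]
Also $\zeta-\xi^-\sim\langle y\rangle^{-2}$ for $y\leq0$, and $\xi^+-\zeta\sim\langle y\rangle^{-2}$ for $y\geq0$. By symmetry, it suffices to consider $y\leq0$, that is, $x/t\leq\zeta$.

(1) The upper bound is clear. If $x/t\in I$, then $|y|\leq t(\zeta-\xi^-)\lesssim t\langle y\rangle^{-2}$. Hence $\langle y\rangle^3\lesssim t$ and $tp\gtrsim1$.

(2) We have $\zeta_{xx}^2/\zeta_x\lesssim\langle y\rangle^{-5}(1+t\langle y\rangle^{-3})^{-5}\lesssim t^{-5/3}$. Splitting at $\langle y\rangle=t^{1/3}$ gives
\[
\int\frac{\zeta_{xx}^2}{\zeta_x}\,dx\lesssim\int\langle y\rangle^{-5}\big(1+t\langle y\rangle^{-3}\big)^{-4}dy\lesssim t^{-4/3}.
\]

(3) Since $\max(\xi^-,x/t)=\overline\zeta\leq\zeta$, we have $|\zeta-\overline\zeta|\lesssim\min(|y|/t,\langle y\rangle^{-2})\lesssim t^{-2/3}$. Moreover,
\[
\int|\zeta-\overline\zeta|^2dx\lesssim\int\min\big(y^2t^{-2},\langle y\rangle^{-4}\big)\big(1+t\langle y\rangle^{-3}\big)dy\lesssim t^{-1}\ln(2t).
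\]

(4) If $x=\xi^-t-r$, then $y<0$ and $|y|=r+t(\zeta-\xi^-)\gtrsim r+t\langle y\rangle^{-2}$. Thus $\langle y\rangle\gtrsim t^{1/3}+r$, which gives both bounds.
\end{proof}

\begin{lem}\label{lem:interaction}
If $j<l$ and $t\geq1$, then
\[
\big\|(\zeta_l-\xi_l^-)\,\partial_x\zeta_j\big\|_{L^1_x\cap L^\infty_x}+\big\|(\xi_j^+-\zeta_j)\,\partial_x\zeta_l\big\|_{L^1_x\cap L^\infty_x}\lesssim t^{-4/3}.
\]
\end{lem}
\begin{proof}
Set $r=x-\xi_j^+t$, and recall that $\xi_j^+\leq\xi_l^-$. We apply Lemma \ref{lem:burgers}(1) and (4). For $r\leq0$, we have $\partial_x\zeta_j\leq1/t$ and $\zeta_l-\xi_l^-\lesssim(t^{1/3}+|r|)^{-2}$. For $r\geq0$, we have $\partial_x\zeta_j\lesssim(t^{1/3}+r)^{-3}$. Integrating $\partial_x\zeta_l\leq1/t$ from $r=0$, we also have $\zeta_l-\xi_l^-\lesssim t^{-2/3}+r/t$. In both cases,
\[
0\leq(\zeta_l-\xi_l^-)\,\partial_x\zeta_j\lesssim t^{-1}(t^{1/3}+|r|)^{-2}.
\]
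This proves the first bound. The second one is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:errors}]
By Lemma \ref{lem:wave}, $k_x\sim\sum_j\partial_x\zeta_j$. The claims on $k_x$ follow from Lemma \ref{lem:burgers}(1) and from $\int\partial_x\zeta_j\,dx=|I_j|$. Next,
\[
\frac{k_{xx}^2}{k_x}\lesssim\sum_j\Big(\frac{(\partial_x^2\zeta_j)^2}{\partial_x\zeta_j}+(\partial_x\zeta_j)^3\Big),
\]
which is $O(t^{-4/3})$ in $L^1_x\cap L^\infty_x$ by Lemma \ref{lem:burgers}(1) and (2).

By \eqref{eq:ode}, each $W_j=W^\star(\zeta_j)$ solves \eqref{eq:Euler} exactly. Therefore
\[
(r_1,r_2)=\sum_j\big(D\mathcal F(W)-D\mathcal F(W_j)\big)\partial_xW_j .
\]
Since $W^\star(\xi_l^+)=W^\star(\xi_{l+1}^-)$, we have
\[
|W-W_j|\lesssim\sum_{l<j}(\xi_l^+-\zeta_l)+\sum_{l>j}(\zeta_l-\xi_l^-).
\]
Lemma \ref{lem:interaction} now completes the proof of \eqref{eq:err1}. Finally, \eqref{eq:err2} follows from Remark \ref{rem:profile} and Lemma \ref{lem:burgers}(3).
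\end{proof}

\section{Local existence result}\label{sec:local}
In this section, we solve \eqref{eq:NLS} locally in time and compute the evolution of the relative energy.

\begin{nota}
Let $\chi_\pm$ be smooth functions, supported in $\pm x>0$ and equal to $1$ for $\pm x\geq1$. Given $u_0\in X$ with constants $a_\pm$, we set
\[
\Phi(t,x)=\sum_\pm\chi_\pm(x)\,a_\pm e^{ik_\pm x-i\omega_\pm(t-t_0)},\qquad\omega_\pm=k_\pm^2+f(\rho_\pm).
\]
\end{nota}

\begin{theorem}\label{th:local}
For $u_0\in X$, there is a unique maximal solution $u\in\Phi+C([t_0,T^*),H^1)$ of \eqref{eq:NLS} with $u(t_0)=u_0$. If $T^*<\infty$, then $\|u(t)\|_{L^\infty}$ is unbounded on $[t_0,T^*)$. For $T<T^*$, $u$ is the limit in $\Phi+C([t_0,T],H^1)$ of solutions that belong to $\Phi+C([t_0,T],H^4)$.
\end{theorem}
\begin{proof}
Let $\mathcal N(u)=f(|u|^2)u$. The function $w=u-\Phi$ must solve
\[
iw_t+w_{xx}=\mathcal N(\Phi+w)-\mathcal N(\Phi)+g,\qquad g=\mathcal N(\Phi)-i\Phi_t-\Phi_{xx}.
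\]
Here $g$ is smooth and supported in $|x|\leq1$, and all derivatives of $\Phi$ and $g$ are bounded. For each integer $n\geq1$, the map $w\mapsto\mathcal N(\Phi+w)-\mathcal N(\Phi)$ is Lipschitz on bounded subsets of $H^n$. By the Gagliardo--Nirenberg inequalities, its $H^n$ norm is at most $C_n(\|w\|_{L^\infty})\|w\|_{H^n}$.

The contraction principle for the Duhamel formula gives existence, uniqueness and continuous dependence in $H^n$. By Gronwall's lemma, the $H^n$ norm stays finite as long as $\|w\|_{L^\infty}$ is bounded. This gives the blow-up criterion. It also gives the last claim, after approximating $w(t_0)$ by $H^4$ functions.
\end{proof}

\begin{nota}
With $(R,k)$ as in Definition \ref{def:profile}, we set $Du=u_x-iku$ and $\HH(t)=\int e(u|R,k)\,dx$. Both $\HH$ and $\E$ are finite, since $u-\Phi\in H^1$ and $W-(\rho_\pm,k_\pm)\in L^2(\R_\pm)$.
\end{nota}

\begin{lem}\label{lem:identity}
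On $[t_0,T^*)$, we have
\begin{equation}\label{eq:identity}
\HH'=-\int\Big(2k_x\big(2|Du|^2+P(\rho|R)\big)+k_{xx}\rho_x+f'(R)(\rho-R)r_1+2\im(\overline uDu)r_2\Big)dx .
\end{equation}
\end{lem}
\begin{proof}
By Proposition \ref{prop:errors}, $k_x$, $k_{xx}$, $r_1$ and $r_2$ belong to $L^1_x\cap L^\infty_x$. Hence the time-integrated form of \eqref{eq:identity} is continuous with respect to $u-\Phi\in C_tH^1$, and we may assume that $u-\Phi\in C_tH^4$. With $b=k^2-f(R)$, we have
\[
e=e(u|R,k)=|u_x|^2+F(\rho)-2kJ+b\rho+P(R).
\]
The laws \eqref{eq:laws} give
\begin{align*}
e_t=Q_x&-2k_x\big(2|u_x|^2+P(\rho)\big)-k_{xx}\rho_x+2(b_x-k_t)J+b_t\rho+P'(R)R_t+2\big(kP(R)\big)_x,\\
Q={}&2\re(\overline{u_x}u_t)+2kS+k_x\rho_x-2bJ-2kP(R).
\end{align*}
We substitute $k_t=r_2-2kk_x-f'(R)R_x$ and $R_t=r_1-2kR_x-2Rk_x$. As $P'(R)=Rf'(R)$, we obtain
\begin{align*}
2(b_x-k_t)&=8kk_x-2r_2,\\
b_t&=-4k^2k_x+2P'(R)k_x+2kr_2-f'(R)r_1,\\
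P'(R)R_t+2\big(kP(R)\big)_x&=2k_x\big(P(R)-RP'(R)\big)+Rf'(R)r_1 .
\end{align*}
Since $|Du|^2=|u_x|^2-2kJ+k^2\rho$ and $\im(\overline uDu)=J-k\rho$, it follows that $Q_x-e_t$ is the integrand in \eqref{eq:identity}.

Finally, as $x\to\pm\infty$, locally uniformly in time,
\[
Q\to-2k_\pm\omega_\pm\rho_\pm+2k_\pm\big(2k_\pm^2\rho_\pm+P(\rho_\pm)\big)-2\big(k_\pm^2-f(\rho_\pm)\big)k_\pm\rho_\pm-2k_\pm P(\rho_\pm)=0 .
\]
We conclude by integrating over $|x|\leq L$ and letting $L\to\infty$.
\end{proof}

\section{Global existence and energy bound}\label{sec:global}
\begin{prop}\label{prop:global}
We have $T^*=\infty$, the solution is bounded on $[t_0,\infty)\times\R$, and \eqref{eq:main} holds.
\end{prop}
We divide the proof into three lemmas.

\begin{lem}\label{lem:gronwall}
For $t_0\leq s\leq t<T^*$,
\[
\HH(t)+2\int_s^t\!\!\int k_x\,e(u|R,k)\,dx\,d\tau\leq\HH(s)+Cs^{-1/3}\big(1+\HH(s)\big).
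\]
\end{lem}
\begin{proof}
Write $e=e(u|R,k)$. Since $\rho_x=2\re(\overline uDu)$, we have
\[
|k_{xx}\rho_x|\leq2k_x|Du|^2+\frac{k_{xx}^2}{2k_x}\,\rho .
\]
By \eqref{eq:pointwise}, $\rho+|\rho-R|+|u||Du|\lesssim1+e$. Thus \eqref{eq:identity}, \eqref{eq:convex} and \eqref{eq:err1} yield
\[
\HH'+2\int k_xe\,dx\lesssim\int\Big(\frac{k_{xx}^2}{k_x}+|r_1|+|r_2|\Big)(1+e)\,dx\lesssim t^{-4/3}(1+\HH).
\]
Hence $Y(t)=1+\HH(t)+2\int_s^t\!\int k_xe$ satisfies $Y'\lesssim t^{-4/3}Y$. It follows that
\[
Y(t)\leq Y(s)\exp(Cs^{-1/3})\leq Y(s)(1+C's^{-1/3}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:HE}
For $t_0\leq t<T^*$,
\[
\int\big|e(u|R,k)-e\big(u|\rho^\star(x/t),k^\star(x/t)\big)\big|\,dx\lesssim t^{-1/3}\big(1+\min(\HH(t),\E(t))\big).
\]
\end{lem}
\begin{proof}
Let $e$ be either of the two densities. By Lemma \ref{lem:compare}, Young's inequality and the $L^\infty$ bound in \eqref{eq:err2}, the integrand is $\lesssim t^{-1/3}e+t^{1/3}\delta^2$. We integrate and use the $L^2$ bound in \eqref{eq:err2}.
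\end{proof}

\begin{lem}\label{lem:sobolev}
Let $B$ be an interval of length $1$, and let $\E_B$ be the integral of $e(u|\rho^\star(x/t),k^\star(x/t))$ over $B$. Then
\[
\sup_{x\in B}\Big||u(t,x)|-\sqrt{\rho^\star(x/t)}\Big|\lesssim\E_B^{1/4}+\E_B^{1/2}+t^{-1}.
\]
\end{lem}
\begin{proof}
Let $\phi=|u|-\sqrt{\rho^\star(x/t)}$. Then $\phi^4\leq(\rho-\rho^\star)^2$. By Lemma \ref{lem:wave}, we also have $|\phi_x|\leq|u_x-ik^\star u|+C/t$. We conclude by \eqref{eq:convex} and the inequality $\|\phi\|_{L^\infty(B)}\leq\|\phi\|_{L^4(B)}+\|\phi_x\|_{L^2(B)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
By Lemma \ref{lem:HE}, $1+\HH\sim1+\E$. Lemma \ref{lem:gronwall} then gives $1+\HH(\tau)\lesssim1+\E(s)$ for $s\leq\tau<T^*$. Using Lemma \ref{lem:HE} again, together with $k_x\gtrsim1/\tau$ on $\{x/\tau\in\Gamma\}$, we find
\begin{align*}
|\HH(\tau)-\E(\tau)|&\lesssim s^{-1/3}\big(1+\E(s)\big),\\
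\frac{\E_\Gamma(\tau)}{\tau}&\lesssim\int k_x\,e(u|R,k)\,dx+\tau^{-4/3}\big(1+\E(s)\big).
\end{align*}
Inserting these bounds in Lemma \ref{lem:gronwall} proves \eqref{eq:main} for $t<T^*$. In particular, $\E$ is bounded. By Lemma \ref{lem:sobolev}, so is $u$, and Theorem \ref{th:local} gives $T^*=\infty$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asym}
In this section, constants may also depend on the solution and on the sets $K$ and $K_0$.

\subsection{Asymptotics for the density and the momentum}
\begin{proof}[Proof of Theorem \ref{th:main}]
In view of Proposition \ref{prop:global}, it remains to prove (1) and (2).

Letting $t\to\infty$ and then $s\to\infty$ in \eqref{eq:main} gives $\limsup\E\leq\liminf\E<\infty$. Next,
\[
J-\rho^\star k^\star=\im\big(\overline u(u_x-ik^\star u)\big)+k^\star(\rho-\rho^\star).
\]
As $u$ and $\E$ are bounded, $\rho-\rho^\star$ and $J-\rho^\star k^\star$ are bounded in $L^2_x$. The change of variables $x=t\xi$ proves (1).

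By \eqref{eq:main}, we can choose times $s_n\uparrow\infty$ such that $\int_{s_n}^\infty\E_\Gamma\,dt/t\leq4^{-n}$. We set
\[
\mathcal T=\bigcup_n\big\{t\in[s_n,s_{n+1}):\E_\Gamma(t)>2^{-n}\big\}.
\]
By Chebyshev's inequality, $\int_{\mathcal T}dt/t\leq\sum_n2^{-n}$. Outside $\mathcal T$, we have $\E_\Gamma\to0$. For large $t$, each point of $t\Gamma$ lies in a unit interval contained in $t\Gamma$. Hence Lemma \ref{lem:sobolev} proves (2).
\end{proof}

\begin{rem}
The function $u^\hbar(t,x)=u(t/\hbar,x/\hbar)$ solves $i\hbar\partial_tu^\hbar+\hbar^2\partial_x^2u^\hbar=f(|u^\hbar|^2)u^\hbar$. Theorem \ref{th:main} therefore gives a semiclassical limit which is uniform in time:
\[
\sup_{t\geq\hbar t_0}\big\||u^\hbar(t)|^2-\rho^\star(\cdot/t)\big\|_{L^2}=O(\hbar^{1/2}).
\]
\end{rem}

\subsection{Monotonicity of the localized momentum}
We now assume \eqref{eq:half}. The smooth profile is no longer needed, and we reuse its letters.

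\begin{nota}
Let $\Omega=\{t\geq T,\ x/t\in K\}$, where $T$ is so large that \eqref{eq:half} holds on $\Omega$. On $\Omega$, we set
\begin{gather*}
R=\rho^\star(x/t),\qquad k=k^\star(x/t),\qquad n=\rho-R,\\
\nu=\frac J\rho-k,\qquad\beta=\frac{\rho_x}{2\rho},\qquad L=\frac12\ln\frac\rho R,\qquad G=\int_R^\rho(z-R)f'(z)\,dz .
\end{gather*}
\end{nota}
On $\Omega$, the pair $(R,k)$ is a smooth solution of \eqref{eq:Euler}, and its $x$-derivatives of order $j$ are $O(t^{-j})$. Both $R$ and $\rho$ are bounded above and below by positive constants. Since $u_x-iku=(\beta+i\nu)u$, we have
\begin{equation}\label{eq:hydro}
\int_{x/t\in K}(n^2+\nu^2+\beta^2)\,dx\lesssim\E_\Gamma(t).
\end{equation}
Our goal is the following local decay property.

\begin{prop}\label{prop:decay}
For $x_*/t_*\in K_0$, let $Z$ be the solution of $Z'=2k^\star(Z/t)$ with $Z(t_*)=x_*$. Then, uniformly in $x_*$,
\[
\lim_{t_*\to\infty}\int_{t_*-1}^{t_*+1}\int_{|x-Z(t)|\leq1}n^2\,dx\,dt=0 .
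\]
\end{prop}
We first derive the balance law for the relative momentum $n\nu$.

\begin{lem}\label{lem:virial}
Let $a(t,x)$ be smooth and vanish when $x/t$ is outside a compact subset of the interior of $K$. Then, for $t\geq T$,
\begin{equation}\label{eq:virial}
\frac{d}{dt}\int an\nu\,dx=\int a_x\Big((2\rho-R)\nu^2+(2\rho+R)\beta^2+G\Big)dx+\int a_{xxx}\Big(RL-\frac n2\Big)dx+\mathfrak R_1+\mathfrak R_2,
\end{equation}
where
\begin{align*}
\mathfrak R_1&=\int\Big((a_t+2ka_x-2k_xa)\,n\nu+aR_x\big(\beta^2-\nu^2-f(\rho|R)\big)\Big)dx,\\
\mathfrak R_2&=\int\Big((3a_{xx}R_x+3a_xR_{xx}+aR_{xxx})L-(3a_xR+aR_x)\frac{R_x^2}{4R^2}\Big)dx .
\end{align*}
\end{lem}
\begin{proof}
On a compact time interval, the approximating solutions of Theorem \ref{th:local} converge uniformly, so eventually they do not vanish on the support of $a$. The time-integrated identity passes to the limit. We may thus assume that $u$ is regular.

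Taking the imaginary part of $u_t/u=i(u_{xx}/u-f(\rho))$ and differentiating in $x$, we find that $v=J/\rho$ solves $v_t+(v^2+f(\rho))_x=(\beta_x+\beta^2)_x$. Subtracting \eqref{eq:Euler}, we get
\begin{align*}
n_t&=-2(R\nu+kn+n\nu)_x,\\
\nu_t&=-\big(2k\nu+\nu^2+f(\rho)-f(R)\big)_x+(\beta_x+\beta^2)_x .
\end{align*}
We also have $G_x=nf(\rho)_x-(f(\rho)-f(R))R_x$. Therefore
\begin{equation}\label{eq:nnu}
(n\nu)_t=-\big(2kn\nu+(2\rho-R)\nu^2+G\big)_x-2k_xn\nu-R_x\big(\nu^2+f(\rho|R)\big)+n(\beta_x+\beta^2)_x .
\end{equation}
For the last term, we use $\rho(\beta_x+\beta^2)_x=(\frac12\rho_{xx}-2\rho\beta^2)_x$ and $\beta=\frac12(\ln\rho)_x$. Integration by parts gives
\[
\int an(\beta_x+\beta^2)_x\,dx=\int\Big(-\frac12a_{xxx}\rho+2a_x\rho\beta^2+\frac12(aR)_{xxx}\ln\rho+(aR)_x\beta^2\Big)dx .
\]
This formula holds for any positive function $\rho$. For $\rho=R$, its left-hand side vanishes. Subtracting that case, we rewrite the right-hand side as
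\[
\int\Big(-\frac12a_{xxx}n+(aR)_{xxx}L+a_x(2\rho+R)\beta^2+aR_x\beta^2-(3a_xR+aR_x)\frac{R_x^2}{4R^2}\Big)dx .
\]
Multiplying \eqref{eq:nnu} by $a$ and integrating now yields \eqref{eq:virial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Choose a smooth function $0\leq\chi\leq1$, supported in the interior of $K$ and equal to $1$ near $K_0$. The derivative of $Z/t$ with respect to $\ln t$ is bounded as long as $Z/t\in K$. Hence there is $\eta>0$, independent of $(t_*,x_*)$, such that $Z(t)/t$ stays at distance at least $\eta$ from $\{\chi\neq1\}$ when $|\ln(t/t_*)|\leq\eta$. We work on this time interval, with $t_*$ large.

Let $\mu=f'(0)$, and fix $M\geq1$ with $M^2\geq16/(\mu\min_K\rho^\star)$. We set
\[
a=\chi(x/t)\tanh\frac{x-Z(t)}{M},\qquad\sigma=\frac{\chi(x/t)}{M}\cosh^{-2}\frac{x-Z(t)}{M}.
\]
Then $\int\sigma\,dx\leq2$. Wherever a derivative of $\chi$ is nonzero, we have $|x-Z|\geq\eta t$, so that the derivatives of the hyperbolic tangent are exponentially small. Consequently,
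\begin{equation}\label{eq:weight}
a_x=\sigma+O(t^{-1}),\qquad|a_{xx}|\leq2\sigma+O(t^{-2}),\qquad|a_{xxx}|\leq\frac{4\sigma}{M^2}+O(t^{-3}),
\end{equation}
and all these functions vanish for $x/t\notin K$. Since $|2k-Z'|\lesssim|x-Z|/t$, we also have $|a_t+2ka_x|\lesssim1/t$.

We estimate the terms of \eqref{eq:virial} in turn. By \eqref{eq:half}, $2\rho-R\geq0$. Moreover, $\frac\mu2n^2\leq G\lesssim n^2$. By \eqref{eq:weight} and \eqref{eq:hydro}, the first term is at least
\[
\frac\mu2\int\sigma n^2\,dx-C\,\frac{\E_\Gamma(t)}{t}.
\]
Since $|\ln(1+z)-z|\leq z^2$ for $z\geq-\frac12$, we have $|RL-\frac n2|\leq n^2/(2R)$. By the choice of $M$, the absolute value of the second term is at most
\[
\frac\mu8\int\sigma n^2\,dx+C\,\frac{\E_\Gamma(t)}{t}.
\]
By \eqref{eq:hydro}, $|\mathfrak R_1|\lesssim\E_\Gamma(t)/t$. Finally, $|L|\lesssim|n|\lesssim1$, and the interval $tK$ has length $O(t)$. Thus
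\[
|\mathfrak R_2|\leq\frac Ct\int\sigma|n|\,dx+\frac{C}{t^2}\leq\frac\mu8\int\sigma n^2\,dx+\frac{C'}{t^2}.
\]
Collecting these bounds, and using \eqref{eq:hydro} once more, we obtain
\begin{equation}\label{eq:monotone}
\frac{d}{dt}\int an\nu\,dx\geq\frac\mu4\int\sigma n^2\,dx-C\Big(\frac{\E_\Gamma(t)}{t}+\frac1{t^2}\Big),\qquad\Big|\int an\nu\,dx\Big|\lesssim\E_\Gamma(t).
\end{equation}

Let $\theta=\int_{e^{-\eta}t_*}^\infty\E_\Gamma\,dt/t$. By \eqref{eq:main}, $\theta\to0$ as $t_*\to\infty$. There are times
\[
t_-\in[e^{-\eta}t_*,e^{-\eta/2}t_*],\qquad t_+\in[e^{\eta/2}t_*,e^{\eta}t_*],
\]
such that $\E_\Gamma(t_\pm)\leq2\theta/\eta$. Integrating \eqref{eq:monotone} between them gives
\[
\int_{t_-}^{t_+}\!\!\int\sigma n^2\,dx\,dt\lesssim\theta+\frac1{t_*}.
\]
For large $t_*$, we have $[t_*-1,t_*+1]\subset[t_-,t_+]$, and $\sigma\gtrsim1$ when $|x-Z|\leq1$. No constant depends on $(t_*,x_*)$, so the proposition follows.
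\end{proof}

\subsection{Uniform convergence in the fans}
\begin{proof}[Proof of Theorem \ref{th:unif}]
We first check that $\rho$ is uniformly continuous. As $u$ and $\E$ are bounded, $\rho_x$ and $J$ are bounded in $L^2$ on unit intervals, uniformly in time and in the interval. This gives uniform H\"older continuity in $x$. Let $\rho_h$ be the mollification of $\rho$ in $x$ at scale $h\leq1$. Then $|\rho-\rho_h|\lesssim h^{1/2}$, and $\rho_t=-2J_x$ implies $|\partial_t\rho_h|\lesssim h^{-3/2}$. Taking $h=|t-s|^{1/2}$, we get
\[
|\rho(t,x)-\rho(s,x)|\lesssim|t-s|^{1/4}\qquad\text{for }|t-s|\leq1 .
\]

Thus $n$ is uniformly continuous on $\Omega$. Also, the trajectories $Z$ are uniformly Lipschitz. If $|n(t_*,x_*)|\geq\gamma>0$, the double integral in Proposition \ref{prop:decay} is therefore bounded below by a positive constant that depends on $\gamma$ but not on $(t_*,x_*)$. This is impossible for large $t_*$, which proves the convergence.

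Finally, assume that $\E(t_0)+t_0^{-1/3}\leq\varepsilon\leq1$. By \eqref{eq:main}, $\E(t)\leq C\varepsilon$ for all $t\geq t_0$. Lemma \ref{lem:sobolev} then gives
\[
\sup_{t\geq t_0,\ x\in\R}\Big||u(t,x)|-\sqrt{\rho^\star(x/t)}\Big|\leq C\varepsilon^{1/4},
\]
where $C$ depends only on $f$ and the end states. This implies \eqref{eq:half} when $\varepsilon$ is small in terms of $\min_K\rho^\star>0$. Since $\min_K\rho^\star\geq\rho_m$, the last claim follows.
\end{proof}

\appendix
\section{Explicit form of the dam-break wave}
We make Definition \ref{def:wave} explicit when $\rho_->0=\rho_+$ and $k_+=k_-+\ell_-$. There is then a single fan, $\Gamma=[2k_--c(\rho_-),\,2k_-+2\ell_-]$. We write $A=\sqrt{\rho^\star}$.

For the cubic--quintic nonlinearity $f(\rho)=\lambda_1\rho+\lambda_2\rho^2$ with $\lambda_1,\lambda_2>0$, we have
\[
c=A\sqrt{2\lambda_1+4\lambda_2A^2},\qquad\ell=\frac c2+\frac{\lambda_1}{2\sqrt{\lambda_2}}\operatorname{arsinh}\Big(A\sqrt{2\lambda_2/\lambda_1}\Big).
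\]
The limiting amplitude on $\Gamma$ is the unique solution $A\geq0$ of
\[
2A\sqrt{2\lambda_1+4\lambda_2A^2}+\frac{\lambda_1}{\sqrt{\lambda_2}}\operatorname{arsinh}\Big(A\sqrt{2\lambda_2/\lambda_1}\Big)=2k_-+2\ell_--\xi .
\]

To compare with \cite{FLQ}, we take $f(\rho)=2\rho$. In the notation of that paper, $\rho_-=\alpha^2$ and $k_-=2\beta$ for constants $\alpha>0$ and $\beta\in\R$. Then $c=\ell=2A$, and
\[
\Gamma=[4\beta-2\alpha,\,4\beta+4\alpha],\qquad A=\frac{4(\alpha+\beta)-\xi}{6},\qquad k^\star=\frac{2(\alpha+\beta)+\xi}{3}.
\]
These agree with the middle sector found in \cite{FLQ}, and with the modulus and the local wave number of the leading term there.

\end{document}
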